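\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{{\cal P}}
\newcommand{\qq}{{\cal Q}}
\newcommand{\rr}{{\cal R}}
\newcommand{\dd}{{\cal D}}
\newcommand{\xx}{{\cal X}}
\newcommand{\cle}{{\cal E}}
\newcommand{\ff}{{\cal F}_2}
\newcommand{\zz}{{\bf Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\iv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spl}{\mathop{\rm sp}\nolimits}
\newcommand{\Cl}{\mathop{\rm Cl}\nolimits}
\renewcommand{\wr}{\mathrel{\rm wr}}
\newcommand{\prf}{{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\par\vspace{1.5ex}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cy}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}{Problem}

\begin{document}

\title{The Nielsen--Schreier theorem for diagram groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
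Diagram groups are two-dimensional analogues of free groups, but a subgroup
of a diagram group need not be a diagram group. A subgroup is called closed
if, together with any conjugate of a sum of two spherical diagrams, it
contains the two elements given by the summands. We prove that every closed
subgroup of every diagram group is a diagram group, and we write down a
semigroup presentation for it. This solves a problem of Guba and Sapir and
proves their conjecture on Stallings 2-cores, previously known for
R.\,Thompson's group $F$. We also determine when closedness is unnecessary:
all finitely generated subgroups of a diagram group are diagram groups if and
only if it contains none of three explicit groups. On the way we show that a
diagram group is coherent if and only if it contains neither $\zz\wr\zz$ nor
a direct product of two non-abelian free groups. Three further problems of
Guba and Sapir are solved as well.
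\end{abstract}

\section*{Introduction}

The diagram group $\dd(\pp,w)$ consists of the reduced plane diagrams over a
semigroup presentation $\pp$ whose top and bottom paths are labelled by the
word $w$. The theory of these groups was developed by Guba and
Sapir~\cite{GS97,GS99}. Its guiding idea is that diagrams are
two-dimensional words, so that diagram groups should behave like free groups.
It is therefore natural to ask what becomes of the Nielsen--Schreier theorem.

The literal analogue, called the Subgroup Conjecture, says that all subgroups
of diagram groups are diagram groups. Guba and Sapir disproved it
in~\cite{GS99}. They expected it to hold in many cases, and they posed four
questions about it, which are Problems 3--6 of their paper.

\begin{itemize}
\item Are all subgroups of Thompson's group $F$ diagram groups? (Problem 3)
\item Are commutator subgroups of diagram groups diagram groups? (Problem 4)
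\item Are closed subgroups of diagram groups diagram groups? (Problem 5)
\item Is a subgroup free if all its nontrivial elements have cyclic
centralizers in the ambient diagram group? (Problem 6)
\end{itemize}

At about the same time they defined the Stallings 2-core of a subgroup; the
construction appeared in~\cite{GoSa17}. They conjectured that the core of $H$
accepts precisely the smallest closed subgroup containing $H$. Golan
stated this conjecture in~\cite[Conjecture 3.11]{Go}, proved it for subgroups
of $F$, and recorded the general case as open. Genevois~\cite{Ge} proved that
diagram groups without $\zz^2$ are free, which settles Problem~6 when the
subgroup is the whole group. His theorem does not extend to arbitrary
subgroups, since a diagram group may contain a hyperbolic surface
group~\cite{CSS}.

Here we prove the conjecture on cores for all diagram groups and answer all
four questions. The answers are no, no, yes and yes. We also describe the
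diagram groups in which the Subgroup Conjecture holds for finitely generated
subgroups. The paper is organized as follows.
\vspace{0.5ex}

Section~\ref{Prelim} fixes the notation and lists the known results we use.
\vspace{0.5ex}

In Section~\ref{Closed} we attach a semigroup presentation to every closed
subgroup $H$ and show that $H$ is a diagram group over it
(Theorem~\ref{NS}). This is the main result. No finiteness assumption is made
on $H$ or on $\pp$. The conjecture on cores follows (Theorem~\ref{core}).
\vspace{0.5ex}

In Section~\ref{Trees} we construct actions of diagram groups on trees
(Theorem~\ref{tree}) and solve Problem~6 in a stronger form
(Theorem~\ref{free}).
\vspace{0.5ex}

In Section~\ref{Coh} we prove that a diagram group is coherent if and only if
it contains neither $\zz\wr\zz$ nor $\ff\times\ff$, where $\ff$ is the free
group of rank 2 (Theorem~\ref{coh}). As a consequence, among diagram groups
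without $\zz\wr\zz$ the only source of unsolvable membership problems is
$\ff\times\ff$. We do not settle the membership problem for $F$
itself~\cite[Problem 8]{GS99}.
\vspace{0.5ex}

In Section~\ref{SubConj} we show that all finitely generated subgroups of a
diagram group are diagram groups if and only if it contains none of the
groups $\zz\wr\zz$, $\ff\times\ff$ and
$$
L=\la\,a,b,c,d\mid [c,a]=[a,b]=[b,d]=1\,\ra
$$
(Theorem~\ref{class}). Problems 3 and 4 are solved there too.
Theorems~\ref{coh} and~\ref{class} are the counterparts for diagram groups of
two theorems of Droms~\cite{Dr1,Dr2} on right-angled Artin groups.

\section{Preliminaries}
\label{Prelim}

We follow the terminology of~\cite{GS99}. Let $\pp=\la\,\Sigma\mid\rr\,\ra$
be a semigroup presentation, possibly infinite. As usual, $\rr$ never contains
both $u=v$ and $v=u$. By a {\em rule} $r\colon u\to v$ we mean a defining
relation read in one of its two directions. The opposite rule is $r\iv$, and
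$\pi_r$ is the $(u,v)$-diagram consisting of one cell.

Diagrams are considered up to insertion and removal of dipoles, and each one
has a unique reduced form. We write $\Delta\Delta'$ for the product,
$\Delta+\Delta'$ for the sum, and $\ve(u)$ for the trivial diagram with label
$u$. The identity
$$
(A+B)(A'+B')=AA'+BB'
$$
holds whenever its right-hand side is defined. It is convenient to admit the
empty word $1$. The only diagram with top label $1$ is the single vertex
$\ve(1)$. Every diagram is a product of {\em atomic} diagrams
$\ve(p)+\pi_r+\ve(q)$.

Words equal modulo $\pp$ have isomorphic diagram groups. Addition embeds
$\dd(\pp,p)\times\dd(\pp,q)$ into $\dd(\pp,pq)$. We put $g^h=h\iv gh$ and
$[g,h]=g\iv g^h$, and we write $C(g)$ for the centralizer of $g$ in the
ambient diagram group.

\begin{df}
{\rm Let $G=\dd(\pp,w)$ and let $g=\Delta(U+V)\Delta\iv$, where $\Delta$ is a
$(w,pq)$-diagram, $U\in\dd(\pp,p)$ and $V\in\dd(\pp,q)$. The elements
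$$
\Delta(U+\ve(q))\Delta\iv,\qquad\Delta(\ve(p)+V)\Delta\iv
$$
are called {\em parts} of $g$. We call $g$ {\em decomposable} if it has such
an expression with both $U$ and $V$ nontrivial. A subgroup of $G$ is
{\em closed} if it contains all parts of all its elements.}
\end{df}

This is the notion of a closed subgroup from~\cite{GS99}; in~\cite{Go} such
subgroups are said to be closed for components. Intersections of closed
subgroups are closed, so every subgroup $H$ lies in a smallest closed
subgroup $\bar H$.

We shall use the following facts about a diagram group $G=\dd(\pp,w)$.

\begin{enumerate}
\item[(F1)] The group $G$ is torsion-free, $g^n=h^n$ with $n\ge1$ implies
$g=h$, and $G/G'$ is free abelian. The class of diagram groups contains $\zz$
and is closed under finite direct products and arbitrary free
products~\cite{GS97}.

\item[(F2)] For $g\in G$ we have $C(g)=A\times B$, where $A$ is a finitely
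generated free abelian group containing $g$. All parts of $g$ are central in
$C(g)$. This is contained in the description of
centralizers~\cite[Theorem 15.35]{GS97}. (For the last assertion one first
conjugates $U$ and $V$ separately to absolutely reduced normal diagrams.)

\item[(F3)] If $g_1,\dots,g_k\in G$ commute pairwise, then there are a diagram
$\Gamma$, spherical diagrams $\Delta_1,\dots,\Delta_n$ and integers $d_{ij}$
such that
$\Gamma\iv g_i\Gamma=\Delta_1^{d_{i1}}+\dots+\Delta_n^{d_{in}}$ for all
$i$~\cite[Theorem 17]{GS99}.

\item[(F4)] The group $G$ contains $\zz\wr\zz$ if and only if two distinct
conjugate elements of $G$ commute. This happens if and only if there are words
$p,y,z$ such that $py=p$, $yz=z$, $pz=w$ modulo $\pp$ and
$\dd(\pp,y)\ne1$~\cite[Theorem 24]{GS99}.

\item[(F5)] In every subgroup of $G$ the centre meets the commutator subgroup
trivially. Every non-abelian subgroup of $F$ contains
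$\zz\wr\zz$~\cite[Theorems 14 and 21]{GS99}.

\item[(F6)] Every countable subgroup of $G$ embeds into a semidirect product
$R\rtimes F$, where $R$ is a right-angled Artin group~\cite{GS06b}. In a
right-angled Artin group, two elements that do not commute generate
$\ff$~\cite{Ba}.
\end{enumerate}

\begin{lm}
\label{dec}
If $g,h\in G$ generate $\zz^2$, then one of the elements $g$, $h$, $gh$ is
decomposable.
\end{lm}

\prf Apply (F3) to $g$ and $h$, and record only the exponents of the
nontrivial diagrams $\Delta_j$. We get two linearly independent vectors. One
of them, or their sum, has at least two nonzero coordinates. The
corresponding element is decomposable because diagram groups are
torsion-free. \eop

\section{Closed Subgroups}
\label{Closed}

Fix $G=\dd(\pp,w)$ and a closed subgroup $H$ of $G$. Let $X$ be the set of all
diagrams over $\pp$ with top label $w$. The group $G$ acts on $X$ by
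multiplication on the left. We want a presentation whose words correspond to
the orbits $H\Delta$, just as the vertices of a Schreier graph correspond to
cosets.

Let $u$ be a nonempty word. Consider the tuples $(\Delta;p,u,q)$ in which
$\Delta\in X$ has bottom label $puq$. Put
\begin{equation}
\label{equiv}
(\Delta;p,u,q)\sim\bigl(h\Delta(A+\ve(u)+B);\,p',u,q'\bigr)
\end{equation}
for every $h\in H$, every $(p,p')$-diagram $A$ and every $(q,q')$-diagram $B$.
This is an equivalence relation. Its classes are called the
{\em $H$-places} of $u$ and are denoted by $[\Delta;p,u,q]$. A place determines
the words $p$ and $q$ modulo $\pp$. For $H=1$ the places of letters are the
edges of the universal 2-cover of~\cite{GS06a}, and the construction below
amounts to taking the quotient of that cover by $H$. We shall work with places
directly.

Let $\Sigma_H$ be the set of $H$-places of the letters of $\Sigma$. The
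{\em spelling} of a place $\alpha=[\Delta;p,u,q]$ of $u=x_1\ldots x_n$ is the
word
$$
\spl(\alpha)=\prod_{i=1}^n\,
[\Delta;\,px_1\ldots x_{i-1},\,x_i,\,x_{i+1}\ldots x_nq]
$$
over $\Sigma_H$. By~(\ref{equiv}), it does not depend on the representative of
$\alpha$. The next lemma is the only point at which closedness is used.

\begin{lm}
\label{key}
An $H$-place is determined by its spelling.
\end{lm}

\prf The spelling determines $u$, and we argue by induction on the length of
$u$. There is nothing to prove for a letter. Let $u=u_1x$, where
$x\in\Sigma$ and $u_1$ is nonempty, and let $[\Delta;p,u,q]$ and
$[\Delta';p',u,q']$ have the same spelling. By induction,
$[\Delta;p,u_1,xq]=[\Delta';p',u_1,xq']$. Comparing the last letters, we also
get $[\Delta;pu_1,x,q]=[\Delta';p'u_1,x,q']$. Hence
$$
\Delta'=h_1\Delta(A_1+\ve(u_1)+B_1)=h_2\Delta(A_2+\ve(x)+B_2),
$$
where $h_1,h_2\in H$, and $A_1$, $B_1$, $A_2$, $B_2$ are a $(p,p')$-, an
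$(xq,xq')$-, a $(pu_1,p'u_1)$- and a $(q,q')$-diagram, respectively. The
diagrams
$$
U=(A_1+\ve(u_1))A_2\iv,\qquad V=B_1(\ve(x)+B_2)\iv
$$
are spherical, with bases $pu_1$ and $xq$, and
$h_1\iv h_2=\Delta(U+V)\Delta\iv$. Since $H$ is closed, it contains
$k=\Delta(\ve(pu_1)+V)\Delta\iv$. Now
$$
h_1k\Delta(A_1+\ve(u)+B_2)
=h_1\Delta\bigl(A_1+\ve(u_1)+V(\ve(x)+B_2)\bigr)=\Delta'.
$$
So the two places coincide. \eop

For a rule $r\colon u\to v$ and a place $\alpha=[\Delta;p,u,q]$, put
$$
\alpha r=[\Delta(\ve(p)+\pi_r+\ve(q));\,p,v,q].
$$
This is well defined, because applying $\pi_r$ before or after the diagrams
$A$, $B$ of~(\ref{equiv}) gives the same diagram $A+\pi_r+B$. Clearly
$(\alpha r)r\iv=\alpha$.

\begin{df}
{\rm The presentation $\pp_H$ has the alphabet $\Sigma_H$ and the rules
$$
(\alpha,r)\colon\ \spl(\alpha)\to\spl(\alpha r),
$$
where $r\colon u\to v$ is a rule of $\pp$ and $\alpha$ is an $H$-place of $u$.
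The rule opposite to $(\alpha,r)$ is $(\alpha r,r\iv)$.}
\end{df}

Let $\phi$ send a place of a letter to that letter, and a rule $(\alpha,r)$ to
$r$. By Lemma~\ref{key}, a rule of $\pp_H$ is determined by its left-hand side
and its image under $\phi$. In particular, $\pp_H$ is a semigroup presentation
in the usual sense. Relabelling by $\phi$ turns a diagram $E$ over $\pp_H$
into a diagram $\phi(E)$ over $\pp$.

If $\Delta\in X$ has bottom label $W$, put
$\lambda(\Delta)=\spl[\Delta;1,W,1]$. Let $w_H=\lambda(\ve(w))$. When $p$ and
$q$ are empty, the diagrams $A$ and $B$ in~(\ref{equiv}) are trivial. So
Lemma~\ref{key} gives
\begin{equation}
\label{cosets}
\lambda(\Delta)=\lambda(\Delta')\iff H\Delta=H\Delta'.
\end{equation}

\begin{lm}
\label{lift}
Every diagram $\Delta$ over $\pp$ with top label $w$, reduced or not, has a
unique lift under $\phi$ to a diagram over $\pp_H$ with top label $w_H$. The
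bottom label of the lift is $\lambda(\Delta)$. Two cells of the lift form a
dipole if and only if their images do.
\end{lm}

\prf We attach the cells one at a time. Suppose that $\Delta$ has been lifted,
that its bottom label is $puq$, and that the next cell is $\pi_r$ with
$r\colon u\to v$. The segment of $\lambda(\Delta)$ lying over $u$ is the
spelling of $\alpha=[\Delta;p,u,q]$. By Lemma~\ref{key}, exactly one rule over
$r$ has this left-hand side, namely $(\alpha,r)$. It replaces the segment by
$\spl(\alpha r)$. By~(\ref{equiv}), the new cell does not change the places of
the letters of $p$ and $q$. Thus the new bottom label is
$\lambda(\Delta(\ve(p)+\pi_r+\ve(q)))$.

The image of a dipole is a dipole. Conversely, let the images of two cells
form a dipole. These cells correspond to rules $(\alpha,r)$ and
$(\beta,r\iv)$, and the bottom path of the first is the top path of the
second. Then $\spl(\beta)=\spl(\alpha r)$, so $\beta=\alpha r$ and the two
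rules are opposite. \eop

\begin{thm}
\label{NS}
Every closed subgroup $H$ of a diagram group $\dd(\pp,w)$ is a diagram group.
More precisely, $\phi$ maps $\dd(\pp_H,w_H)$ isomorphically onto $H$.
\end{thm}

\prf Relabelling is a homomorphism $\dd(\pp_H,w_H)\to\dd(\pp,w)$. By
Lemma~\ref{lift} it takes reduced diagrams to reduced diagrams, so it is
injective. By the same lemma, its image consists of those $\Delta\in G$ for
which $\lambda(\Delta)=w_H$. By~(\ref{cosets}), this set is $H$. \eop

The argument works equally well if $\pp$ has several relations with the same
two sides, provided that each cell carries the name of its rule. It therefore
covers diagram groups over directed 2-complexes, since identifying the
vertices of such a complex does not change its diagram groups~\cite{GS06a}.

Let us recall the construction of the Stallings 2-core~\cite{GoSa17,Go}. Let
$H\le\dd(\pp,w)$ now be an arbitrary subgroup. Take reduced diagrams
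generating $H$, and identify all their top and bottom paths with one
distinguished path. Whenever two cells correspond to the same rule of $\pp$
and share their top path or their bottom path, identify these cells together
with their boundaries. Such an identification is a {\em folding}, and the
complex obtained after all foldings is the {\em core} of $H$. The core
{\em accepts} a diagram if the diagram has a label-preserving map to the core
that takes its top and bottom paths to the distinguished path. The accepted
reduced diagrams form a subgroup $\Cl(H)$ containing $H$. This subgroup is
known to be closed~\cite[Remark 3.10]{Go}.

\begin{thm}
\label{core}
For every subgroup $H$ of every diagram group, $\Cl(H)$ is the smallest closed
subgroup containing $H$.
\end{thm}

\prf We have just noted that $\bar H\le\Cl(H)$. By Lemma~\ref{lift}, each
generator of $H$ lifts to a spherical diagram over $\pp_{\bar H}$ with base
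$w_{\bar H}$. So the complex with which the construction starts is labelled
over $\pp_{\bar H}$.

Consider two cells that are about to be folded. Their rules in $\pp_{\bar H}$
have the same image under $\phi$ and the same left-hand or right-hand side.
By Lemma~\ref{key} these rules coincide. Hence the labelling survives every
folding, and it passes to the core. An accepted diagram therefore lifts to a
spherical diagram over $\pp_{\bar H}$ with base $w_{\bar H}$. By
Theorem~\ref{NS}, it belongs to $\bar H$. \eop

\begin{cy}
Let $\pp$ be finite and let $H$ be a finitely generated closed subgroup of
$\dd(\pp,w)$. Then $H$ is a diagram group over a finite presentation, and
membership in $H$ is decidable. If only finitely many words are equal to $w$
modulo $\pp$, then $H$ is finitely presented.
\end{cy}

\prf The word $w_H$ and the lifts of the generators of $H$ involve only a
finite subpresentation $\qq$ of $\pp_H$. Thus $\phi$ maps $\dd(\qq,w_H)$
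isomorphically onto $H$. A reduced diagram lies in $H$ exactly when it lifts
to a spherical diagram over $\qq$ with base $w_H$, and this can be checked
cell by cell. Under the last assumption, the words equal to $w_H$ modulo $\qq$
have bounded length. The corresponding component of the Squier complex of
$\qq$ is then finite, and its fundamental group is
$H$~\cite[Theorem 6.1]{GS97}. \eop

\begin{cy}
The centralizer of any subset of a diagram group is a diagram group.
\end{cy}

\prf If $g$ centralizes $S$, then $S\subseteq C(g)$. By (F2), all parts of $g$
centralize $S$. So the centralizer of $S$ is closed. \eop

\section{Actions on Trees and Free Subgroups}
\label{Trees}

Genevois~\cite{Ge} obtained an action of a diagram group on a tree from a
suitable orbit of disjoint hyperplanes in Farley's cube complex~\cite{Fa}. The
following construction develops that idea. It uses many orbits at once, and
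this gives control of the vertex stabilizers as well as the edge stabilizers.

\begin{thm}
\label{tree}
Let $\xx$ be a nonempty class of groups closed under isomorphisms and
subgroups, and let $G=\dd(\pp,w)$ be a diagram group not in $\xx$. Then $G$
acts without inversions on a tree so that the stabilizer of each vertex and
of each edge has the form $A\times B$, where $A\in\xx$ and $G$ contains a
subgroup $C\times B$ with $C\notin\xx$.
\end{thm}

\prf We use places and lifts for the trivial subgroup, which is closed. The
corresponding presentation is $\pp_1$. The group $G$ acts on places by
$g[\Delta;p,u,q]=[g\Delta;p,u,q]$. By~(\ref{equiv}), the stabilizer of this
place is
\begin{equation}
\label{stab}
\Delta\bigl(\dd(\pp,p)+\ve(u)+\dd(\pp,q)\bigr)\Delta\iv
\cong\dd(\pp,p)\times\dd(\pp,q).
\end{equation}

Call a word $p$ {\em small} if $\dd(\pp,p)\in\xx$. This depends only on $p$
modulo $\pp$. The empty word is small, and so is every prefix of a small word.
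Call the place $[\Delta;p,u,q]$ {\em critical} if $p$ is small and $pu$ is
not. Since $w$ is not small, each word $\lambda(\Delta)$ has exactly one
occurrence of a critical letter. Denote this letter by $\kappa(\Delta)$.

Define a graph $T$ as follows. Its vertices are the critical letters of
$\pp_1$. Its edges are the rules $(\alpha,r)$ with $\alpha$ critical. For such
a rule, $\alpha r$ is also critical. Each of the words $\spl(\alpha)$ and
$\spl(\alpha r)$ contains exactly one critical letter, and the edge goes from
the first of these letters to the second. The inverse edge is the opposite
rule. The group $G$ acts on $T$, and there are no inversions because it
preserves $r$. By~(\ref{stab}), the stabilizers have the required form, with
$A=\dd(\pp,p)$, $B=\dd(\pp,q)$ and $C=\dd(\pp,pu)$.

It remains to show that $T$ is a tree. Consider the step from $\Delta$ to
$\Delta(\ve(p)+\pi_r+\ve(q))$, where $r\colon u\to v$. If
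$\alpha=[\Delta;p,u,q]$ is critical, then $\kappa$ moves along the edge
$(\alpha,r)$. Otherwise $pu$ is small or $p$ is not small. The cell is then
attached on one side of the critical letter, and $\kappa$ does not change.
Every diagram in $X$ is reached from $\ve(w)$ by such steps, so $T$ is
connected.

Fix an edge $e$ of $T$. Let $n_e(\Delta)$ be the number of cells with rule $e$
in the lift of $\Delta$, minus the number of cells with rule $e\iv$. By
Lemma~\ref{lift}, dipoles contribute zero, so $n_e$ is a function on $X$. If
$\kappa(\Delta)=\kappa(\Delta')$, then $\Delta'=\Delta(A+\ve(x)+B)$, where $x$
stands in the critical position. No cell of $A$ or $B$ is attached at a
critical place, so $n_e(\Delta)=n_e(\Delta')$. Hence $n_e$ is a function on
the vertices of $T$. It changes by $1$ along $e$, and it does not change along
any edge other than $e^{\pm1}$. So $e$ lies on no simple cycle. \eop

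Let $\xx$ be the class of trivial groups, and suppose that $G\ne1$ does not
contain $\zz^2$. Then $A=1$ and $C\ne1$, which forces $B=1$. Thus $G$ acts
freely on a tree. This recovers the theorem of~\cite{Ge} that a diagram group
without $\zz^2$ is free. Theorem~\ref{NS} allows us to pass to subgroups.

\begin{thm}
\label{free}
Let $H$ be a subgroup of a diagram group $G$. If no element of $H$ is
decomposable, then $H$ is free. In particular, $H$ is free if every nontrivial
element of $H$ has cyclic centralizer in $G$.
\end{thm}

\prf The only parts of an element $h\in H$ are $1$ and $h$. So $H$ is closed,
and it is a diagram group by Theorem~\ref{NS}. By Lemma~\ref{dec}, applied in
$G$, it does not contain $\zz^2$. Hence it is free. For the last assertion,
note that the two nontrivial parts of a decomposable element generate a copy
of $\zz^2$ in its centralizer. \eop

For finitely generated subgroups of right-angled Artin groups, the analogue of
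the last assertion is due to Koberda, Mangahas and Taylor~\cite{KMT}.

\section{Coherent Diagram Groups}
\label{Coh}

A group is {\em coherent} if all its finitely generated subgroups are finitely
presented. To describe the coherent diagram groups we need three lemmas.

\begin{lm}
\label{alt}
If a diagram group does not contain $\zz\wr\zz$, then each of its non-abelian
subgroups contains $\ff$.
\end{lm}

\prf Suppose that $B$ is a non-abelian subgroup not containing $\ff$. We may
assume that $B$ is 2-generated. By (F6), it has an abelian normal subgroup $N$
such that $B/N$ embeds into $F$. An element of $N$ commutes with its
conjugates in $B$, so by (F4) it equals all of them. Thus $N$ is central, and
$N\cap B'=1$ by (F5). Since $B'\ne1$, the group $B/N$ is non-abelian, and so it
contains $\zz\wr\zz$. Therefore there are $g,h\in B$ with $g^h\ne g$ and
$[g,g^h]\in N\cap B'=1$. This contradicts (F4). \eop

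\begin{lm}
\label{abstab}
A diagram group containing neither $\zz\wr\zz$ nor $\ff\times\ff$ acts without
inversions on a tree with abelian vertex stabilizers.
\end{lm}

\prf An abelian group acts on a point. For a non-abelian group, apply
Theorem~\ref{tree} to the class of abelian groups. By Lemma~\ref{alt}, the
group $C$ contains $\ff$. So $B$ does not contain $\ff$, and by the same lemma
it is abelian. \eop

These stabilizers may have infinite rank. The next lemma removes this
difficulty.

\begin{lm}
\label{rank}
Suppose that $G=\dd(\pp,w)$ does not contain $\zz\wr\zz$. Then every finitely
generated subgroup $H$ of $G$ lies in a subgroup $G_0\le G$ which is a diagram
group and in which the ranks of free abelian subgroups are bounded.
\end{lm}

\prf Apply Section~\ref{Closed} to the closed subgroup $G$ itself. The word
$w_G$ and the lifts of the generators of $H$ involve a finite subpresentation
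$\qq$ of $\pp_G$, with $n$ letters, say. Let $G_0=\phi(\dd(\qq,w_G))$. This
group is isomorphic to $\dd(\qq,w_G)$ and contains $H$.

Suppose that $G_0$ contains $\zz^{n+1}$. By (F3), the word $w_G$ is equal
modulo $\qq$ to a word $W=W_1\ldots W_{n+1}$ with all groups $\dd(\qq,W_i)$
nontrivial. By Lemma~\ref{lift}, $W=\lambda(\Delta)$ for some $\Delta\in X$.
Two of the factors, say $W_i$ and $W_j$ with $i<j$, begin with the same letter.
Put
$$
p=\phi(W_1\ldots W_{i-1}),\quad y=\phi(W_i\ldots W_{j-1}),\quad
z=\phi(W_j\ldots W_{n+1}).
$$
A place determines its left and right contexts modulo $\pp$. Hence $p=py$ and
$yz=z$ modulo $\pp$, and also $w=pyz=pz$. Since $\phi$ takes reduced diagrams
to reduced diagrams, $\dd(\pp,y)\ne1$. By (F4), the group $G$ contains
$\zz\wr\zz$, a contradiction. \eop

\begin{thm}
\label{coh}
For a diagram group $G$ the following are equivalent.
\begin{enumerate}
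\item $G$ is coherent.
\item $G$ contains neither $\zz\wr\zz$ nor $\ff\times\ff$.
\item Every finitely generated subgroup of $G$ is the fundamental group of a
finite graph of finitely generated free abelian groups.
\end{enumerate}
\end{thm}

\prf The group $\zz\wr\zz$ is finitely generated but not finitely presented,
and $\ff\times\ff$ is not coherent~\cite{Gr}. So $(1)\Rightarrow(2)$. The
implication $(3)\Rightarrow(1)$ is clear.

Assume (2), and let $H\le G$ be finitely generated. Take $G_0$ from
Lemma~\ref{rank} and apply Lemma~\ref{abstab} to it. By~(\ref{stab}), the
stabilizers in the resulting tree are abelian diagram groups. They are free
abelian by (F1), and they have finite rank by the choice of $G_0$. Since $H$
is finitely generated, it acts on some subtree with finite quotient.
Bass--Serre theory~\cite{Se} now gives (3). \eop

\begin{cy}
Let $G$ be a diagram group not containing $\zz\wr\zz$. The subgroup membership
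problem is solvable in all finitely generated subgroups of $G$ if and only if
$G$ does not contain $\ff\times\ff$.
\end{cy}

\prf The problem is unsolvable in $\ff\times\ff$~\cite{Mi}. It is solvable in
the fundamental group of any finite graph of polycyclic groups~\cite{KWM}.
\eop

\section{When the Subgroup Conjecture Holds}
\label{SubConj}

Let $\cle$ be the smallest class of groups that contains the trivial group and
is closed under finite free products and under direct products with $\zz$. By
(F1), it consists of diagram groups.

\begin{thm}
\label{class}
For a diagram group $G$ the following are equivalent.
\begin{enumerate}
\item Every finitely generated subgroup of $G$ is a diagram group.
\item Every finitely generated subgroup of $G$ has torsion-free
abelianization.
\item $G$ contains none of the groups $\zz\wr\zz$, $\ff\times\ff$, $L$.
\item Every finitely generated subgroup of $G$ belongs to $\cle$.
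\end{enumerate}
\end{thm}

The implications $(4)\Rightarrow(1)\Rightarrow(2)$ follow from (F1). The next
lemma gives $(2)\Rightarrow(3)$. Its examples are elementary, and the one in
$\ff\times\ff$ is a standard fibre product.

\begin{lm}
\label{tors}
Each of the groups $\zz\wr\zz$, $\ff\times\ff$, $L$ has a subgroup $K$ of
finite index such that $K/K'$ contains an element of order $2$.
\end{lm}

\prf Write $\zz\wr\zz=\zz[t^{\pm1}]\rtimes\la t\ra$, and let $I$ be the ideal
$(2,t-1)$. The subgroup $K=I\rtimes\la t\ra$ has index 2, and
$K/K'=I/(t-1)I\oplus\zz$. Since $2\in I$ and $1\notin I$, the image of $t-1$
has order 2.

We treat $L$ and its quotient $\ff\times\ff=\la a,d\ra\times\la b,c\ra$
together. Let $D$ be the dihedral group of order 8, generated by involutions
$s$ and $t$, and let $Z=\la[s,t]\ra$ be its centre. Define homomorphisms $\mu$
and $\nu$ to $D$ by
$$
\mu\colon(a,b,c,d)\mapsto(s,1,1,t),\qquad
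\nu\colon(a,b,c,d)\mapsto(1,s,t,1).
$$
The elements $g$ with $\mu(g)\iv\nu(g)\in Z$ form a normal subgroup $K$ of
index 4. The map $g\mapsto\mu(g)\iv\nu(g)$ is a homomorphism $K\to Z$, and it
sends $[b,c]$ to $[s,t]$. So $[b,c]\notin K'$. The group $K$ contains $a^2$,
$b^2$, $dc$ and $u=ab$, and we have
$$
[b,c]=u\iv u^c,\qquad u^2=a^2b^2,\qquad (u^c)^2=a^2(b^2)^{dc}.
$$
Hence $[b,c]^2\in K'$. \eop

We turn to $(3)\Rightarrow(4)$. In the next two lemmas, $G$ satisfies (3) and
acts on the tree $T$ of Lemma~\ref{abstab}. An element is {\em elliptic} if it
fixes a vertex.

We need the following standard form of the ping-pong argument. Let subgroups
$G_1$ and $G_2$ preserve disjoint subtrees $T_1$ and $T_2$, respectively. Let
$e$ be an edge of the segment joining these subtrees. Suppose that the
stabilizers of $e$ in $G_1$ and in $G_2$ are the same subgroup $E$, of
infinite index in both. Then
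\begin{equation}
\label{pingpong}
\la G_1,G_2\ra=G_1\ast_EG_2.
\end{equation}
Indeed, removing $e$ leaves two half-trees $Y_1\supseteq T_1$ and
$Y_2\supseteq T_2$. An element $g\in G_1\setminus E$ takes $e$ to another edge
at the same distance from $T_1$, so $gY_2\subseteq Y_1$. The same holds with
the indices interchanged.

\begin{lm}
\label{nest}
If $a$ and $b$ are commuting nontrivial elliptic elements of $G$, then
$C(a)\le C(b)$ or $C(b)\le C(a)$.
\end{lm}

\prf For a nontrivial elliptic element $g$, let $T_g$ be the union of the
fixed subtrees of the powers $g^n$, $n\ge1$. This is a subtree invariant under
$C(g)$. If $g'\ne g$ is conjugate to $g$, then $T_g$ and $T_{g'}$ are
disjoint. Otherwise $g^n$ and $(g')^n$ would fix a common vertex for some
$n\ge1$, and so they would commute. By (F4) they would be equal, contrary to
(F1).

Suppose that there are $c\in C(a)\setminus C(b)$ and
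$d\in C(b)\setminus C(a)$. Put $b'=b^c$ and $a'=a^d$. Then $b'$ commutes with
$a$, and $a'$ commutes with $b$. The trees $T_b$ and $T_{b'}$ are disjoint, and
no nontrivial power of $b$ or $b'$ fixes an edge between them. So
$\la b,b'\ra$ is free of rank 2 by~(\ref{pingpong}).

The group $G_1=\la a\ra\times\la b,b'\ra$ preserves $T_a$, and the group
$G_2=\la b,a'\ra$ preserves $T_{a'}$. These two trees are disjoint. Let $e$ be
an edge between them. The element $b$ preserves both trees, so it fixes $e$.
No nontrivial power of $a$ or $a'$ fixes $e$. Hence $G_2\cong\zz^2$, and the
stabilizer of $e$ in $G_2$ is $\la b\ra$. The stabilizer of $e$ in $G_1$ is
abelian and contains $b$. It therefore lies in $\la a\ra\times\la b\ra$, and
so it is also $\la b\ra$. By~(\ref{pingpong}), the group $G$ contains
$$
G_1\ast_{\la b\ra}G_2=
\la\,b',a,b,a'\mid[b',a]=[a,b]=[b,a']=1\,\ra\cong L,
$$
a contradiction. \eop

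\begin{lm}
\label{centre}
Let $H\ne1$ be a finitely generated subgroup of $G$ which is not a nontrivial
free product. Then $H$ has nontrivial centre.
\end{lm}

\prf We may assume that $H$ is non-abelian. Then it fixes no vertex, and it
has a minimal invariant subtree $T_H$. Each edge of $T_H$ has nontrivial
stabilizer in $H$, since otherwise $H$ would split over the trivial group.

Let $h_1,\dots,h_k$ generate $H$. Choose an edge $e$ of $T_H$ and an element
$y\ne1$ of $H$ fixing it. Let $S$ be the finite subtree spanned by
$e,h_1e,\dots,h_ke$. Choose a finite set $Y$ of nontrivial elements of $H$
which contains $y$ and all $h_iyh_i\iv$, so that every element of $Y$ fixes an
edge of $S$ and every edge of $S$ is fixed by an element of $Y$. Vertex
stabilizers are abelian. So any two elements of $Y$ are joined by a chain in
$Y$ whose consecutive terms commute.

Take $z\in Y$ with $C(z)$ maximal under inclusion. Suppose that
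$y_1,y_2\in Y$ commute and $C(y_1)\le C(z)$. Then $y_2$ commutes with $z$, so
$C(y_2)\le C(z)$ by Lemma~\ref{nest} and maximality. Moving along chains, we
see that $C(z)$ contains the centralizers of all elements of $Y$. In
particular, $z$ commutes with all elements of $Y$. Thus for $h=h_i$ we have
$$
z\in C(hyh\iv)=hC(y)h\iv\le hC(z)h\iv=C(hzh\iv).
$$
By (F4), $hzh\iv=z$. So $z$ is central in $H$. \eop

\begin{lm}
\label{split}
Let $H\le A\times B$, where $A$ is abelian, and let $H_1$ be the projection of
$H$ to $B$. If $H_1$ is a diagram group, then $H\cong(H\cap A)\times H_1$.
\end{lm}

\prf Put $N=H\cap A$. The projection $H\to A$ induces a homomorphism
$H_1\to A/N$. Since $H_1/H_1'$ is free abelian, this lifts to a homomorphism
$\sigma\colon H_1\to A$. The subgroup $\{(\sigma(g),g)\mid g\in H_1\}$ lies in
$H$ and is a complement to the central subgroup $N$. \eop

{\bf Proof of Theorem~\ref{class}.} It remains to prove $(3)\Rightarrow(4)$.
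For a finitely generated subgroup $H\le G$, let $d(H)$ be its least number of
generators and let $\rho(H)$ be the torsion-free rank of $H/H'$. We use
induction on the pair $(d(H),\rho(H))$, ordered lexicographically. We may
assume that $H\ne1$.

If $H$ is a nontrivial free product, then by Grushko's theorem both factors
have smaller $d$. So $H\in\cle$.

Otherwise $H$ has a central element $z\ne1$ by Lemma~\ref{centre}. By (F2),
$H\le C(z)=A\times B$, where $A$ is a finitely generated free abelian group
containing $z$. The projection $H_1$ of $H$ to $B$ is a subgroup of $G$, and
$d(H_1)\le d(H)$. The projection to $A$ shows that $z$ has infinite order in
$H/H'$, while its image in $H_1$ is trivial. Hence $\rho(H_1)<\rho(H)$. By
induction $H_1\in\cle$, and then $H\in\cle$ by Lemma~\ref{split}. \eop

\begin{cy}
Let $G$ be a finitely generated diagram group. All subgroups of $G$ are
diagram groups if and only if $G\in\cle$.
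\end{cy}

\prf Necessity follows from Theorem~\ref{class}. For sufficiency, consider the
property that all subgroups of a group are diagram groups. It passes to free
products by the Kurosh theorem and (F1). It passes to direct products with
$\zz$ by Lemma~\ref{split} and (F1). \eop

By (F5), Lemma~\ref{tors} and (F1), the answer to Problem 3 of~\cite{GS99} is
negative in a strong sense.

\begin{cy}
Every non-abelian subgroup of Thompson's group $F$ contains a finitely
generated subgroup which is not a diagram group.
\end{cy}

Finally we answer Problem 4 of~\cite{GS99}. The group
$(\zz\wr\zz)\wr\zz$ is a diagram group, and it embeds into
$F$~\cite[Theorem 11 and Corollary 20]{GS99}.

\begin{thm}
The commutator subgroup of $(\zz\wr\zz)\wr\zz$ is not a diagram group.
\end{thm}

\prf Let $W=\zz[t^{\pm1}]\rtimes\la t\ra$. The centre of $W$ is trivial, the
centralizer of the acting generator $t$ is $\la t\ra$, and $t$ has infinite
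order modulo $W'$. The commutator subgroup $M$ of $W\wr\zz$ consists of the
finitely supported functions $\zz\to W$ whose values have product in $W'$.

For $i\ne j$, let $x_{ij}\in M$ take the value $t$ at $i$, the value $t\iv$ at
$j$, and the value 1 elsewhere. Let $f$ be central in the centralizer of
$x_{ij}$ in $M$. Take $g\in W$ and distinct $k,l\notin\{i,j\}$. The function
with values $g$ at $k$ and $g\iv$ at $l$, trivial elsewhere, lies in this
centralizer. So $f(k)$ commutes with every $g\in W$, that is, $f(k)=1$. The
values $f(i)$ and $f(j)$ are powers of $t$ with product in $W'$. Hence the
centre of the centralizer of $x_{ij}$ is the cyclic group $\la x_{ij}\ra$.

The elements $x_{12}$ and $x_{23}$ generate $\zz^2$, and their product is
$x_{13}$. If $M$ were a diagram group, one of these three elements would be
decomposable in it by Lemma~\ref{dec}. By (F2), the centre of its centralizer
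would contain $\zz^2$. This is a contradiction. \eop

For subgroups of $F$, Golan and Sapir~\cite{GoSa21} proved that the closure of
a finitely generated subgroup is finitely generated. In general,
Theorem~\ref{core} shows only that it is a diagram group over a finite
presentation.

\begin{prob}
Let $H$ be a finitely generated subgroup of an arbitrary diagram group. Must
$\bar H$ be finitely generated?
\end{prob}

\end{document}
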